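\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Real--Complex Gap in Quantum Networks}
\author{Claude}
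\date{Autonomous unpublished manuscript}
\subjclass[2020]{81P40, 81P45; Secondary 46L07, 47L07}

\begin{document}

\begin{abstract}
Renou et al.\ showed that some quantum correlations in the entanglement swapping network cannot be produced with real Hilbert spaces. We determine in which networks this happens, and how large the discrepancy can be. When the parties receive inputs, the infimum of the ratio between the real and complex values of a game is an invariant $\kappa$ of the network, defined by complexifying real skew contractions. It equals $1/2$ for entanglement swapping, and $2^{1-\alpha}$ for a connected bipartite graph with independence number $\alpha$. It equals $1$ only when one source reaches every party. For networks without inputs we give a combinatorial condition which is necessary and sufficient for the two theories to differ. In particular they differ in the triangle network.
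\end{abstract}

\maketitle

\section{Introduction}

The simplest case of our subject is a Bell experiment. Several parties receive parts of one quantum state. Each is asked a question, and answers it by making a measurement. For the resulting probabilities it makes no difference whether the Hilbert spaces are real or complex \cite{PV,MMG}. One replaces a complex matrix $x+iy$ by the real matrix
\[ c(x+iy)=\begin{bmatrix} x & -y \\ y & x \end{bmatrix}. \]
This gives each party an extra copy of $\bR^2$, and the source entangles these copies so that all parties use the same square root of $-1$.

In a \emph{network} there are several independent sources, each reaching some of the parties, and this simulation may be unavailable. Renou et al.\ \cite{Renou} proved that the real and complex theories do differ for entanglement swapping, where three parties in a row are joined by two sources. Their Bell expression has complex value $6\sqrt2$ and real value at most $7.6605$. See \cite{DG} for a recent survey. As in \cite{Renou}, independence here means that the joint state of the sources is a tensor product. This assumption can be weakened considerably \cite{WGS}, although the difference disappears if one asks only that the sources look independent to local measurements \cite{HW}.

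Two questions have been pursued since. The first is how large the gap can be. Other inequalities for entanglement swapping were found in \cite{BB,Batle}, the latter with complex value $18$ and real bound $14.69$. Sarkar, Trillo, Renou and Augusiak \cite{STRA} gave inequalities for star networks whose complex-to-real ratio grows linearly with the number of parties. These results bound the gap from below. To our knowledge its largest value has not been found for any network which has a gap. The second question is which networks have one. Necessary conditions appear in \cite{Ying}, but we know of no classification, nor of an answer for the triangle network without inputs.

We use complexification, which is also central to the work of Blecher and McClure \cite{BM} on real noncommutative (nc) convexity. They complexify a real nc convex set by means of the map $c$, and recover the real set as the fixed points of a conjugation. They also show that complexification can greatly enlarge the first level of the set. Their Example 6.10 concerns operators which also appear here. The real nc convex hull of $c(i)$ consists of the skew contractions $J$. Its first level is a point, so no real state can detect $J$. Its complexification is an operator interval, so that $\frac12(1\pm iJ)$ is a measurement with two outcomes. We read the outcome as a party's choice between $i$ and $-i$. Let $\kappa(\cN)$ be the supremum of the probability that all parties make the same choice, given real sources arranged in the network $\cN$.

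Our first main result (Theorem \ref{gap}) is that for every connected network
\[ \inf_G \, \frac{\omega_{\bR}(G)}{\omega_{\bC}(G)}=\kappa(\cN), \]
where $\omega_{\bR}(G)$ and $\omega_{\bC}(G)$ are the real and complex winning probabilities of a game $G$. The infimum is approached by games with $\omega_{\bC}(G)=1$. For entanglement swapping $\kappa=1/2$. Thus there are games which complex players always win and real players win with probability at most $1/2+\epsilon$, and the constant $1/2$ is optimal. For a star with $m$ leaves $\kappa=2^{1-m}$, so the gap is exponential. We compute $\kappa$ for all connected bipartite graphs, and show that $\kappa<1$ unless one source reaches every party.

Our second main result (Theorem \ref{class}) treats networks without inputs. Say that two parties \emph{cross} if they share a source and each has a source which the other lacks, after sources contained in other sources have been discarded. Then the real and complex theories agree in a connected network if and only if a single source reaches every party that crosses another. If all sources are bipartite, the theories differ exactly when at least three parties have more than one source. The smallest example is the triangle.

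Several ingredients come from earlier work. 1)~The use of three Pauli observables to expose a party's choice of $\pm i$ goes back to \cite{MM}, and is central in \cite{Renou}. See \cite{CMV} for a treatment of conjugation in self-testing by real $C^*$-algebras. Our basic game extends to trees the test with permuted Pauli observables of \cite{Batle}. 2)~To pass from some gap to the optimal gap we repeat this game, and condition on winning a few rounds as in the theory of parallel repetition \cite{Raz,FK,CS,JPY}. Conditioning destroys the independence of the sources. We restore it by taking a nc convex combination over all outcomes, and this is why the real value tends to $\kappa$ rather than to $0$. 3)~Without inputs we let the sources carry the questions, following Fritz \cite{Fritz}. The new difficulty is that a party may overhear the questions put to others. In some networks it must overhear all of them, and we then generate questions from private quantum randomness.

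Section \ref{SecPrel} contains definitions and a lemma on purifications. In Section \ref{SecCompl} we define and estimate $\kappa$, and simulate complex models by real ones. Section \ref{SecGap} shows that this simulation is optimal. Section \ref{SecNoInputs} gives the classification without inputs.

\section{Preliminaries}\label{SecPrel}

\subsection{Networks and models}

A \emph{network} $\cN$ consists of a set $V$ of $n\geq2$ \emph{parties} and a family $\cS$ of subsets of $V$, the \emph{sources}. We write $N(v)=\{s\in\cS: v\in s\}$. Let $\bF$ be $\bR$ or $\bC$. A \emph{model over} $\bF$ consists of
\begin{enumerate}
\item Hilbert spaces $H_{s,v}$ over $\bF$, of any dimension, for $v\in s\in\cS$;
\item a unit vector $\psi_s\in\bigotimes_{v\in s}H_{s,v}$ for each source $s$;
\item for each party $v$ and each of finitely many \emph{questions} (or \emph{inputs}) $x_v$, a measurement $(A^v_{x_v,a_v})_{a_v}$ on $H_v=\bigotimes_{s\in N(v)}H_{s,v}$.
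\end{enumerate}
Tensor products are over $\bF$, and a \emph{measurement} is a finite family of positive selfadjoint operators with sum $1$. With $\Psi=\bigotimes_s\psi_s$, the \emph{correlation} of the model is
\[ p(a|x)=\Big\langle \Big(\bigotimes_v A^v_{x_v,a_v}\Big)\Psi,\Psi\Big\rangle . \]
A correlation is \emph{real} or \emph{complex} if it has a model over that field. If each party has only one question we speak of a \emph{distribution}, and of a network \emph{without inputs}.

Mixed states give nothing more, since they can be purified over either field. A source can also distribute a classical random variable, and a party's private ancilla can be placed in any of its sources. A source contained in another may be absorbed into it. We therefore assume throughout that \emph{no source is contained in another}. We also assume that $\cN$ is \emph{connected}: any two parties are joined by a chain in which consecutive parties share a source. (In general a correlation is a product over the components.) Every source then contains at least two parties.

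A \emph{game} $G$ consists of a probability distribution on the questions $x$ and a set of winning pairs $(x,a)$. Its value $\omega_{\bF}(G)$ is the supremum of the winning probability over models over $\bF$. By averaging, this is unchanged if all sources and parties share classical randomness.

\subsection{Some Hilbert space facts}

We may take measurements to be projective, over either field and without changing the network. Indeed given $(A_a)_{a=1}^d$ on $H$, adjoin an ancilla $\bF^{d+1}$ in the state $e_0$. The isometry $\xi\otimes e_0\mapsto\sum_a A_a^{1/2}\xi\otimes e_a$ has range orthogonal to its domain, so it extends to a unitary. Apply this unitary and measure the ancilla. One ancilla serves for all questions. In a projective model an answer with values $\pm1$ defines a \emph{symmetry}, that is, a selfadjoint unitary.

Let $\Pi_s$ be the projection onto $\psi_s$, tensored with the identity on the other sources. These projections commute, and their product is the projection onto $\Psi$. If $T$ acts on $H_v$ then
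\begin{equation}\label{local}
\Pi_sT\Psi=T\Psi \qquad \text{whenever } v\notin s .
\end{equation}
The property of real Hilbert spaces which produces all of our separations is
\begin{equation}\label{real}
\ip{T\xi}{\xi}=\ip{T^*\xi}{\xi}.
\end{equation}

We will need a real version of Uhlmann's theorem \cite{Uhl}.

\begin{lemma}\label{uhl}
Let $H,K,L$ be real Hilbert spaces. Let $\xi\in H\otimes L$ and $\eta\in K\otimes L$ have reduced operators $\rho$ and $\rho'$ on $L$. Then there is an isometry $\Gamma:H\to K\oplus H$ with
\[ \|(\Gamma\otimes1)\xi-\eta\|^2\leq\|\rho-\rho'\|_1 . \]
\end{lemma}

\begin{proof}
View $\xi$ and $\eta$ as Hilbert--Schmidt operators with domain $L$. Their polar decompositions are $\xi=U\rho^{1/2}$ and $\eta=U'\rho'^{1/2}$. Put $\Gamma_0=U'U^*$ and $\Gamma=(\Gamma_0,(1-\Gamma_0^*\Gamma_0)^{1/2})$. Then $\ip{\Gamma\xi}{\eta}=\tr(\rho'^{1/2}\rho^{1/2})$, so that $\|\Gamma\xi-\eta\|_2^2=\|\rho^{1/2}-\rho'^{1/2}\|_2^2$. The Powers--St{\o}rmer inequality \cite[Lemma 4.1]{PS} says that this is at most $\|\rho-\rho'\|_1$.
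\end{proof}

We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, so $\sigma_1\sigma_2\sigma_3=i$, and put $\sigma_0=1$. For a permutation $\tau$ of $\{1,2,3\}$ the three operators $\sigma_k\otimes\sigma_{\tau(k)}$ commute, and
\begin{equation}\label{pauli}
\prod_{k=1}^3\sigma_k\otimes\sigma_{\tau(k)}=-\sgn\tau .
\end{equation}
A \emph{Bell measurement} is the joint measurement of the three operators $\sigma_k\otimes\sigma_k$, and a \emph{Bell state} is a joint unit eigenvector. The \emph{singlet} is the Bell state with all three eigenvalues $-1$.

\section{Complexification}\label{SecCompl}

A \emph{conjugation} on a complex Hilbert space is a conjugate linear isometry of period 2. The space is the complexification of the real Hilbert space of fixed vectors, and the operators commuting with the conjugation are the complexifications of real operators. The tensor product of conjugations corresponds to the real tensor product. Hence a complex model is the complexification of a real one provided that each $H_{s,v}$ has a conjugation, and that the induced conjugations fix every $\psi_s$ and commute with every measurement operator. This is the Hilbert space form of the fixed point description of real nc convex sets in \cite[Section 3]{BM}.

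A \emph{skew contraction} is an operator $J$ on a real Hilbert space with $J^*=-J$ and $\|J\|\leq1$. On the complexification the operators
\[ Q^{\pm}(J)=\tfrac12(1\pm iJ) \]
form a measurement, and the conjugation interchanges them. We call the outcome the \emph{sign} of $J$. By \eqref{real} it is uniformly distributed in every real state.

Given skew contractions $J=(J_v)$ on real spaces $H_v$ and a vector $\xi\in\bigotimes_vH_v$, define
\[ \agr(J,\xi)=\Big\langle\Big(\bigotimes_vQ^+(J_v)+\bigotimes_vQ^-(J_v)\Big)\xi,\xi\Big\rangle\geq0 . \]
For a unit vector this is the probability that the signs $\varepsilon_v$ of the $J_v$ all agree. In that case we also have
\begin{equation}\label{cov}
\mathbb{E}(\varepsilon_u\varepsilon_v)=\ip{J_u\xi}{J_v\xi},\qquad u\neq v .
\end{equation}

The skew contractions form a real nc convex set, and $Q^\pm$ are nc affine. That is, suppose that $J_v=\sum_d\beta_{v,d}^*J_{v,d}\,\beta_{v,d}$, where the $J_{v,d}$ are finitely many skew contractions and the $\beta_{v,d}$ are real operators with $\sum_d\beta_{v,d}^*\beta_{v,d}=1$. Then $J_v$ is a skew contraction and $Q^\pm(J_v)=\sum_d\beta_{v,d}^*Q^\pm(J_{v,d})\beta_{v,d}$. Therefore
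\begin{equation}\label{affine}
\agr(J,\xi)=\sum_{(d_v)}\agr\Big((J_{v,d_v})_v,\ \Big(\bigotimes_v\beta_{v,d_v}\Big)\xi\Big).
\end{equation}

A \emph{frame} for $\cN$ consists of real spaces $H_{s,v}$ and unit vectors $\psi_s$ as in a model, together with a skew contraction $J_v$ on each $H_v$. Its \emph{agreement} is $\agr(J,\Psi)$. We define $\kappa(\cN)$ to be the supremum of the agreements of all frames.

\begin{theorem}\label{sim}
If $\cN$ has a frame with agreement $t$, then for every complex correlation $p$ there is a real correlation $q$ with $q(a|x)\geq t\,p(a|x)$ for all $a$ and $x$.
\end{theorem}

\begin{proof}
Take a complex model $(H_{s,v},\psi_s,A^v_{x,a})$ for $p$. Denote the spaces and vectors of the frame by $L_{s,v}$ and $\phi_s$. Give $H_{s,v}\otimes\overline{H_{s,v}}$ the conjugation $\xi\otimes\bar\eta\mapsto\eta\otimes\bar\xi$, and tensor it with the complexification of $L_{s,v}$. The vector $\psi_s\otimes\overline{\psi_s}\otimes\phi_s$ is fixed by the resulting conjugation. Let party $v$ use the operators
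\[ A^v_{x,a}\otimes1\otimes Q^+(J_v)+1\otimes\overline{A^v_{x,a}}\otimes Q^-(J_v). \]
These are positive and their sum over $a$ is $1$. The conjugation interchanges the two summands, so this model is the complexification of a real model.

Expand its correlation $q(a|x)$ according to the summand chosen for each party. All terms are nonnegative. The two terms in which all parties make the same choice add up to $t\,p(a|x)$.
\end{proof}

Let $\alpha$ be the largest number of parties no two of which share a source. Let $\gamma$ be the least number of sources which cover $V$, and let $r$ be the largest size of a source.

\begin{prop}\label{bounds}
There is a frame with agreement $2^{1-\gamma}$, and
\[ 2^{1-\gamma}\leq\kappa(\cN)\leq\min\{2^{1-\alpha},\,r/n\}. \]
\end{prop}

\begin{proof}
The vector $\mathbf{u}=2^{-1/2}(1,-i)$ and its conjugate are orthonormal eigenvectors of $c(i)$, with eigenvalues $i$ and $-i$. The unit vector $2^{-1/2}(\mathbf{u}^{\otimes k}+\bar{\mathbf{u}}^{\otimes k})$ is real. If $k$ parties share it and each takes $J_v=c(i)$, then they all obtain the same sign. Partition $V$ into $\gamma$ groups, each inside one source of a smallest cover, and do this in each group. The groups obtain independent uniform signs, which agree with probability $2^{1-\gamma}$.

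In any frame, $\alpha$ parties no two of which share a source obtain independent uniform signs. So $\kappa(\cN)\leq2^{1-\alpha}$.

For the last bound take a frame and put $\xi_v=J_v\Psi$. The projections
\[ D_R=\prod_{s\in R}(1-\Pi_s)\prod_{s\notin R}\Pi_s,\qquad R\subseteq\cS, \]
are mutually orthogonal and sum to $1$. We have $D_\emptyset\xi_v=0$ by \eqref{real}, and $D_R\xi_v=0$ unless $R\subseteq N(v)$ by \eqref{local}. So for each $R$ at most $r$ of the vectors $D_R\xi_v$ are nonzero. By Cauchy--Schwarz, $\|\sum_v\xi_v\|^2\leq r\sum_v\|\xi_v\|^2$. Using \eqref{cov},
\begin{equation}\label{second}
\mathbb{E}\Big(\sum_v\varepsilon_v\Big)^2=n+\Big\|\sum_v\xi_v\Big\|^2-\sum_v\|\xi_v\|^2\leq rn .
\end{equation}
The left side is at least $n^2\agr(J,\Psi)$.
\end{proof}

The last argument is the Efron--Stein decomposition \cite{ES}, which was applied to covariances in quantum networks in \cite{ANDC}.

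\begin{example}\label{onesource}
If one source contains every party then there is a frame with agreement $1$. In Theorem \ref{sim} we get $q\geq p$, and so $q=p$. This recovers the simulation theorem of \cite{PV,MMG}.
\end{example}

\begin{example}\label{bipartite}
Suppose that the sources are the edges of a connected bipartite graph. K\H{o}nig's theorem says that in a bipartite graph without isolated vertices the independence number equals the edge covering number. Hence $\kappa=2^{1-\alpha}$. This is $2^{1-m}$ for a star with $m$ leaves, and $2^{1-\lceil n/2\rceil}$ for a chain of $n$ parties. For entanglement swapping it is $1/2$.
\end{example}

\noindent{\bf Remarks.} 1)\ When all sources are bipartite, quantum distributions satisfy Finner's inequality $p(a)\leq\prod_vp(a_v)^{1/2}$ \cite{RWB}. Applied to the signs, it gives $\kappa\leq2^{1-n/2}$. By Proposition \ref{bounds} equality holds for every graph with a perfect matching.

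\smallskip

2)\ For the triangle, \eqref{second} gives $9\kappa+(1-\kappa)\leq6$. So $1/2\leq\kappa\leq5/8$. We have not determined the numerical value of $\kappa$ in this case.

\section{The Exact Gap}\label{SecGap}

The simulation in Theorem \ref{sim} cannot be improved.

\begin{theorem}\label{gap}
Let $\cN$ be a connected network. Every game satisfies
\[ \omega_{\bR}(G)\geq\kappa(\cN)\,\omega_{\bC}(G). \]
For every $\epsilon>0$ there is a game which a finite dimensional complex model wins with certainty, and whose real value is at most $\kappa(\cN)+\epsilon$.
\end{theorem}

The first assertion is immediate from Theorem \ref{sim}. If $n=2$ then $\kappa=1$ and the second is trivial. So assume that $n\geq3$.

\subsection{The basic game}

Choose a tree $\cT$ with vertex set $V$, each of whose edges lies in a source. We define a game $G_0$ in which party $v$ has two kinds of questions. The first kind is a pair $(e,k)$, with $e$ an edge at $v$ and $k\in\{1,2,3\}$. The answer is $\pm1$. The second kind is a triple $(e,f,\tau)$, with $e\neq f$ edges at $v$ and $\tau$ a permutation of $\{1,2,3\}$. The answer is $(b_1,b_2,b_3)\in\{\pm1\}^3$ with $b_1b_2b_3=-\sgn\tau$. The questions of the parties are uniform and independent. The parties win unless one of these rules is broken.
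\begin{enumerate}
\item If both ends of $e$ are asked $(e,k)$, then their answers are opposite.
\item Suppose that $e=\{u,v\}$ and $f=\{v,w\}$, and that $u,v,w$ are asked $(e,k)$, $(e,f,\tau)$, $(f,\tau(k))$ respectively. Then the product of the answers of $u$ and $w$ is $b_k$.
\end{enumerate}
A complex model wins with certainty. Put a singlet on each edge. On $(e,k)$ a party measures $\sigma_k$ on its qubit from $e$. On $(e,f,\tau)$ it measures the three operators in \eqref{pauli} on its qubits from $e$ and $f$.

Given measurements for $G_0$ on spaces $H_v$, and any $\xi\in\bigotimes_vH_v$, let $\loss(\xi)$ be $\|\xi\|^2$ times the probability of losing in the state defined by $\xi$. In the next lemma it is important that $\xi$ need not be a product over sources.

\begin{lemma}\label{rigid}
There is a constant $C$, depending only on $\cT$, with the following property. Suppose that each party has measurements for $G_0$ on a real Hilbert space $H_v$. Then there are skew contractions $J_v$ on $H_v$, each depending only on the measurements of $v$, such that
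\[ \agr(J,\xi)\geq\|\xi\|^2-C\loss(\xi),\qquad \xi\in\bigotimes_vH_v . \]
\end{lemma}

\begin{proof}
We may assume that the measurements are projective. Indeed by \eqref{affine}, if skew contractions work for the dilated measurements then their compressions work for the original ones. We may also assume that $\|\xi\|=1$. Write $\zeta\simeq\zeta'$ if $\|\zeta-\zeta'\|^2$ is at most $\loss(\xi)$ times a constant depending only on $\cT$.

Let $X^v_{e,k}$ be the symmetry of party $v$ for the question $(e,k)$, and consider the unitary
\[ T^v_e=X^v_{e,1}X^v_{e,2}X^v_{e,3}. \]
Let $e=\{u,v\}$. Rule (1) gives $X^u_{e,k}\xi\simeq-X^v_{e,k}\xi$. Operators of different parties commute, so using this three times we obtain
\begin{equation}\label{edge}
T^v_e\xi\simeq-(T^u_e)^*\xi,\qquad T^u_e\xi\simeq-(T^v_e)^*\xi .
\end{equation}
Now let $f=\{v,w\}$ be another edge at $v$. Rule (2) gives $X^u_{e,k}X^w_{f,\tau(k)}\xi\simeq Y_k\xi$, where $Y_1,Y_2,Y_3$ are commuting symmetries of party $v$ with product $-\sgn\tau$. Taking $\tau$ to be the identity, and then the transposition $(1\,3)$, we get
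\[ T^u_eT^w_f\xi\simeq-\xi,\qquad T^u_e(T^w_f)^*\xi\simeq\xi . \]
Thus $T^u_e\xi\simeq T^w_f\xi\simeq-(T^u_e)^*\xi$. Together with \eqref{edge}, this shows that the four vectors $T^u_e\xi$, $T^v_e\xi$, $-(T^u_e)^*\xi$, $-(T^v_e)^*\xi$ are equivalent under $\simeq$. The same holds for $f$, and the vectors for $e$ are equivalent to those for $f$. Since $\cT$ is connected and has at least two edges, all of the vectors $T^v_e\xi$ and $-(T^v_e)^*\xi$ are equivalent.

For each $v$ fix an edge $e$ at $v$, and put $J_v=\frac12(T^v_e-(T^v_e)^*)$. Then $J_u\xi\simeq J_v\xi$ for all $u,v$. By the parallelogram law
\[ 1-\|J_v\xi\|^2=\tfrac14\|T^v_e\xi+(T^v_e)^*\xi\|^2 . \]
It follows that
\[ 2-2\ip{J_u\xi}{J_v\xi}=\|J_u\xi-J_v\xi\|^2+(1-\|J_u\xi\|^2)+(1-\|J_v\xi\|^2) \]
is at most a constant times $\loss(\xi)$. For $u\neq v$ the left side is four times the probability that $\varepsilon_u\neq\varepsilon_v$, by \eqref{cov}. Summing over pairs of parties completes the proof.
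\end{proof}

\subsection{Repetition}

Let $G_0^\ell$ be the game in which $\ell$ independent rounds of $G_0$ are played at once, and all must be won. A complex model wins it with certainty.

\begin{proof}[Proof of Theorem \ref{gap}]
We show that for integers $1\leq M\leq\ell/2$,
\begin{equation}\label{rate}
\omega_{\bR}(G_0^\ell)\leq\kappa(\cN)+\frac CM+(C+1)\eta,\qquad \eta=n\,2^M(2/\ell)^{1/4}.
\end{equation}
The theorem follows by choosing $M$ large, and then $\ell$ large.

Fix a real model which wins $G_0^\ell$ with probability $\omega$. Order the rounds uniformly at random, and let $w_m$ be the probability that the first $m$ are all won. Then $1=w_0\geq\dots\geq w_M\geq\omega$. So for some $m<M$ we have
\begin{equation}\label{pigeon}
w_m\geq\omega,\qquad w_m-w_{m+1}\leq1/M .
\end{equation}
Let $I$ be the set of the first $m$ rounds, and let $j$ be the next round.

Fix $I$, the questions in the rounds of $I$, and a party $v$. Let $E_d(y)$ be the operator for the event that $v$ gives the answers $d$ in $I$, when its remaining questions are $y=(y_l)_{l\notin I}$. There are at most $4^M$ values of $d$. Let $E_d$ be the mean of $E_d(y)$, and let $E^{j,x}_d$ be its conditional mean given $y_j=x$. Since the $y_l$ are independent, the functions $y\mapsto(E_d^{j,y_j}-E_d)\Psi$, for $j\notin I$, are the projections of the function $y\mapsto E_d(y)\Psi$ onto mutually orthogonal subspaces. The sum of their squared $L^2$ norms is therefore at most $1$. As $\ell-m\geq\ell/2$, the mean over $j$ and $x$ of
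\[ \delta_v=\sum_d\|(E^{j,x}_d-E_d)\Psi\| \]
is at most $4^M(2/\ell)^{1/2}$.

Now fix $j$ too. Write $E^{j,x}_d=\sum_aE^{j,x}_{d,a}$ according to the answer $a$ in round $j$. The questions of different parties are independent. So the measurements $(E^{j,x}_{d,a})_{d,a}$ give the correct joint law of the answers in $I\cup\{j\}$, given the questions in those rounds.

We next modify the model so that $v$ produces $d$ before looking at $x$. Consider the vectors $E_d^{1/2}\Psi$ and $((E^{j,x}_{d,a})^{1/2}\Psi)_a$. Their reduced operators on the space of the other parties differ by at most $\|(E^{j,x}_d-E_d)\Psi\|$ in trace norm. Lemma \ref{uhl} provides isometries
\[ \Gamma^x_d:H_v\to\Big(\bigoplus_aH_v\Big)\oplus H_v \]
such that the two isometries
\[ \xi\mapsto\big(\Gamma^x_dE_d^{1/2}\xi\big)_d\quad\text{and}\quad\xi\mapsto\big((E^{j,x}_{d,a})^{1/2}\xi\big)_{d,a} \]
differ on $\Psi$ by at most $\delta_v^{1/2}$. In the modified model $v$ applies the first isometry and reads $d$ and $a$ from the summand, with an arbitrary fixed answer $a$ for the extra copy of $H_v$. Replace the isometries one party at a time. We see that the law of the answers changes by at most $\sum_v\delta_v^{1/2}$ in total variation. The mean of this error is at most $\eta$.

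For each $d$ the isometries $\Gamma^x_d$, as $x$ varies, define measurements for $G_0$ on $H_v$. Let $J_{v,d}$ be the skew contraction which Lemma \ref{rigid} assigns to them. Restoring the index $v$, form the nc convex combination
\[ J_v=\sum_dE_{v,d}^{1/2}\,J_{v,d}\,E_{v,d}^{1/2}. \]
Together with the original vectors $\psi_s$, these operators are a frame for $\cN$. For $\mathbf d=(d_v)$ put $\Psi_{\mathbf d}=(\bigotimes_vE_{v,d_v}^{1/2})\Psi$, and call $\mathbf d$ \emph{good} if it wins every round in $I$. By \eqref{affine}, the positivity of $\agr$, and Lemma \ref{rigid},
\[ \kappa(\cN)\geq\sum_{\mathbf d}\agr\big((J_{v,d_v})_v,\Psi_{\mathbf d}\big)\geq\sum_{\mathbf d\text{ good}}\|\Psi_{\mathbf d}\|^2-C\sum_{\mathbf d\text{ good}}\loss(\Psi_{\mathbf d}). \]
In the modified model, the first sum on the right is the probability of winning all of $I$. The second is the probability of winning all of $I$ and losing round $j$. Average over $I$, the questions in $I$, and $j$. We obtain
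\[ \kappa(\cN)\geq w_m-\eta-C(w_m-w_{m+1}+\eta). \]
With \eqref{pigeon} this gives \eqref{rate}.
\end{proof}

Define the distance between two correlations to be the largest total variation distance between $p(\cdot|x)$ and $q(\cdot|x)$, over all questions $x$.

\begin{cor}\label{distance}
In a connected network, the supremum over all complex correlations of the distance to the real correlations is $1-\kappa(\cN)$. Every complex correlation is real if and only if one source contains all of the parties.
\end{cor}

\begin{proof}
If $q\geq tp$ then $p$ and $q$ are at distance at most $1-t$. So Theorem \ref{sim} gives the upper bound. The perfect correlation in Theorem \ref{gap} is at distance at least $1-\kappa-\epsilon$ from every real correlation. The last assertion now follows from Proposition \ref{bounds} and Example \ref{onesource}.
\end{proof}

\noindent{\bf Remark.} The proof of \eqref{rate} did not use that the edges of $\cT$ lie in sources of $\cN$. So we may give the real players a much richer network than the complex ones. For example, $n$ complex players with singlets along a chain always win $G_0^\ell$. Real players with shared randomness, and with a source for every set of $n-1$ parties, win it with probability at most $1-1/n+o(1)$ as $\ell\to\infty$.

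\section{Networks Without Inputs}\label{SecNoInputs}

\subsection{The classification}

Parties $u$ and $v$ \emph{cross} if the three sets $N(u)\cap N(v)$, $N(u)\setminus N(v)$ and $N(v)\setminus N(u)$ are all nonempty. A \emph{crossing party} is one which crosses some other party.

\begin{theorem}\label{class}
Let $\cN$ be a connected network without inputs, in which no source is contained in another.
\begin{enumerate}
\item If some source contains every crossing party, then every complex distribution is real.
\item Otherwise there is a distribution, with a finite dimensional complex model, which is not a limit of real distributions.
\end{enumerate}
\end{theorem}

\begin{cor}
Suppose that the sources are the edges of a connected graph. Without inputs, the real and complex theories differ if and only if at least three vertices have degree at least $2$. In particular they differ in the triangle, and in every cycle.
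\end{cor}

\begin{proof}
Two vertices cross exactly when they are adjacent and both have degree at least $2$. The vertices of degree at least $2$ span a connected subgraph. So if there are two or more of them, they are precisely the crossing parties. They lie in one edge only if there are exactly two.
\end{proof}

We prove (1) now. The rest of the section is devoted to (2).

\begin{proof}[Proof of Theorem \ref{class} (1)]
Let $s_0$ contain the crossing parties, and fix a complex model. List the parties outside $s_0$ in order of nondecreasing $|N(w)|$. None of them crosses anyone. So if $w'$ precedes $w$, then $N(w')$ is contained in $N(w)$ or is disjoint from it. By independence of the sources, the law of the answer of $w$, given the earlier answers, depends only on the answers of those $w'$ with $N(w')\subseteq N(w)$.

For each such $w$, let one source in $N(w)$ distribute a classical random variable with which to sample from this conditional law. By induction, $w$ can compute the earlier answers which it needs, and then its own. This reproduces the joint law of the answers outside $s_0$. Moreover any party $v$ with $N(v)\supseteq N(w)$ can compute the answer of $w$.

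Let $N_1,\dots,N_k$ be the distinct maximal sets among the $N(w)$ with $w\notin s_0$. They are disjoint. Every source other than $s_0$ belongs to one of them, since it is not contained in $s_0$. Let $o_j$ be the list of answers of the parties $w\notin s_0$ with $N(w)\subseteq N_j$. In the complex model, the state of the parties in $s_0$ given these answers is the tensor product of $\psi_{s_0}$ with states $\rho_{j,o_j}$. Here $\rho_{j,o_j}$ is shared by those $v\in s_0$ for which $N(v)$ meets $N_j$. For such $v$ the sets $N(v)$ and $N_j$ are nested, and $s_0\in N(v)\setminus N_j$. Thus $N(v)\supseteq N_j$, and $v$ can compute $o_j$.

Now let $s_0$ distribute $\psi_{s_0}$ together with a copy of $\rho_{j,o}$ for every $j$ and every possible value $o$. Each $v\in s_0$ selects the copies indicated by the lists $o_j$, and makes its original measurement. This last stage is an experiment with one source, in which the lists known to a party are its input. By Example \ref{onesource} it has a real model.
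\end{proof}

For (2) we argue by contradiction with a sequence of real projective models. We suppress the index of the sequence, and write $\zeta\approx\zeta'$ if $\|\zeta-\zeta'\|\to0$. Answers are coded as strings of signs of a fixed length, so that each coordinate of an answer defines a symmetry.

\subsection{Questions carried by sources}

In a model \emph{with source inputs}, each source $s$ has an input $x_s$ from a finite set $X_s$, and the question of party $v$ is $(x_s)_{s\in N(v)}$. The vectors $\psi_s$ do not depend on the inputs. Given such a correlation $p$, let $\hat p$ be the following distribution. The $x_s$ are uniform and independent, the answers $a$ have law $p(\cdot|x)$, and party $v$ announces both $(x_s)_{s\in N(v)}$ and $a_v$. The next lemma is a version of Fritz's device \cite{Fritz}.

\begin{lemma}\label{fritz}
If $p$ has a finite dimensional complex model with source inputs, then $\hat p$ has a finite dimensional complex model without inputs. If $\hat p$ is a limit of real distributions, then $p$ is a limit of correlations of real models with source inputs.
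\end{lemma}

\begin{proof}
For the first assertion, let $s$ distribute $x_s$ classically. For the second, let $P^v_{s,x}$ be the projection for the event that $v$ announces the value $x$ for the source $s$. Then $P^u_{s,x}\Psi\approx P^v_{s,x}\Psi$ for $u,v\in s$. If $t$ is another source then there is some $u\in s\setminus t$, so $\Pi_tP^v_{s,x}\Psi\approx P^v_{s,x}\Psi$ by \eqref{local}. Hence
\[ P^v_{s,x}\Psi\approx\Big(\prod_{t\neq s}\Pi_t\Big)P^v_{s,x}\Psi=q^v_{s,x}\Psi . \]
Here $q^v_{s,x}$ is the contraction on $H_{s,v}$ obtained by taking the expectation of $P^v_{s,x}$ in the other sources. The vectors $q^v_{s,x}\psi_s$, for $v\in s$, agree up to $\approx$. Let $\psi_{s,x}$ be one of them. Then $\|\psi_{s,x}\|^2\to1/|X_s|$.

Choose a party $v(s)\in s$ for each $s$. We claim that
\begin{equation}\label{product}
\prod_sP^{v(s)}_{s,x_s}\Psi\approx\bigotimes_s\psi_{s,x_s}.
\end{equation}
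Apply the projections one at a time. Suppose that those for the sources in a set $R$ have produced approximately $\prod_{t\in R}q^{u(t)}_{t,x_t}\Psi$, and that $s\notin R$ is next. The choice of $u(t)\in t$ is immaterial up to $\approx$. Since $|t|\geq2$ we may take $u(t)\neq v(s)$. Then $P^{v(s)}_{s,x_s}$ commutes with these factors. Moving it next to $\Psi$, we may replace it by $q^{v(s)}_{s,x_s}$. This proves \eqref{product}.

Now let $s$ distribute the tensor product over $x\in X_s$ of the normalized vectors $\psi_{s,x}$. Party $v$ selects the factor with index $x_s$ from each of its sources, makes its original measurement, and reports $a_v$. The announcements of each $x_s$ agree with probability tending to $1$. So by \eqref{product} the correlations of these real models tend to $p$.
\end{proof}

Thus it suffices to separate the two theories using source inputs. If $u$ crosses $v$, we may choose a source in $N(u)\setminus N(v)$ and give its input a coordinate, called the \emph{slot} $(u,v)$. A slot is either blank or holds a question for $u$. Party $u$ sees this slot and $v$ does not. Other parties may see it, and one source may carry several slots.

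\subsection{Pauli correlations}

Let $m\geq2$, and let $\cP_m$ be the set of operators $\pm\sigma_{k_1}\otimes\dots\otimes\sigma_{k_m}$ with $0\leq k_j\leq3$. Write $\sigma_k^j$ for $\sigma_k$ acting on the $j$th qubit, and $Z_S=\prod_{j\in S}\sigma_3^j$. A \emph{Pauli question} is a set $\cC\subseteq\cP_m$ of commuting operators. It is answered by measuring all of them. A \emph{Pauli correlation} is that of two parties who share $m$ Bell states and answer Pauli questions. If both measure $P$ then the product of their answers is a fixed sign $\chi(P)$, and by \eqref{pauli}
\begin{equation}\label{chi}
\chi(\sigma_1^j)\chi(\sigma_2^j)\chi(\sigma_3^j)=-1 .
\end{equation}

The next lemma is an argument of magic square type \cite{Mermin}.

\begin{lemma}\label{paulitest}
Consider a sequence of unit vectors $\Psi\in H_A\otimes H_B\otimes L$ in real Hilbert spaces, and of projective measurements on $H_A$ and $H_B$, whose correlations tend to a Pauli correlation. Let $A(P)$ and $B(P)$ be the symmetries for the question $\{P\}$. Put $T^A_j=A(\sigma_1^j)A(\sigma_2^j)A(\sigma_3^j)$, and define $T^B_j$ similarly.
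\begin{enumerate}
\item The vectors $T^A_j\Psi$, $T^B_j\Psi$, $-(T^A_j)^*\Psi$ and $-(T^B_j)^*\Psi$, for $1\leq j\leq m$, all agree up to $\approx$.
\item If $S\neq\emptyset$ then $\ip{YA(Z_S)\Psi}{\Psi}\to0$, uniformly over contractions $Y$ on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_{\cC}(P)$ be the symmetry for $P$ within the question $\cC$. Then
\[ A_{\cC}(P)\Psi\approx\chi(P)B(P)\Psi\approx A(P)\Psi . \]
If $P$ and $Q$ commute, then with $\cC=\{P,Q,PQ\}$ we get
\[ A(P)A(Q)\Psi\approx\chi(Q)B(Q)A_{\cC}(P)\Psi\approx A_{\cC}(P)A_{\cC}(Q)\Psi\approx A(PQ)\Psi . \]
Also $A(\pm1)\Psi\approx\pm\Psi$. The real noncommutative polynomials $f$ in the $A(P)$ with $f\Psi\approx0$ clearly form a left ideal. It is two-sided, because $fA(P)\Psi\approx\chi(P)B(P)f\Psi$. Write $\equiv$ for equality modulo this ideal. Then $A(P)A(Q)\equiv A(PQ)$ for commuting $P,Q$, and $A(\pm1)\equiv\pm1$.

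Let $l\neq j$. Apply these relations to the commuting operators $\sigma^l_k\sigma^j_{\tau(k)}$, and use \eqref{pauli}. We find that
\begin{equation}\label{perm}
A(\sigma^j_{\tau(1)})A(\sigma^j_{\tau(2)})A(\sigma^j_{\tau(3)})\equiv-\sgn(\tau)\,(T^A_l)^* .
\end{equation}
In particular $T^A_j\equiv-(T^A_l)^*\equiv-(T^A_j)^*$. Interchanging $j$ and $l$ gives $T^A_l\equiv T^A_j$. Finally $T^B_j\Psi\approx-(T^A_j)^*\Psi$ and $(T^B_j)^*\Psi\approx-T^A_j\Psi$, by \eqref{chi}. This proves (1).

Comparing the orders $1,3,2$ and $3,1,2$ in \eqref{perm} shows that $A(\sigma_1^j)$ and $A(\sigma_3^j)$ anticommute modulo the ideal. So if $j\in S$, then $A(\sigma^j_1)$ anticommutes with $A(Z_S)\equiv\prod_{l\in S}A(\sigma_3^l)$ modulo the ideal. The symmetry $U=\chi(\sigma_1^j)A(\sigma_1^j)B(\sigma_1^j)$ therefore satisfies $U\Psi\approx\Psi$ and $UA(Z_S)\Psi\approx-A(Z_S)\Psi$. It commutes with $Y$, so
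\[ \ip{YA(Z_S)\Psi}{\Psi}=\ip{YUA(Z_S)\Psi}{U\Psi}=-\ip{YA(Z_S)\Psi}{\Psi}+o(1), \]
uniformly in $Y$.
\end{proof}

Consider now a chain of three parties $A,E,F$, with two singlets on each link. The ends $A$ and $F$ answer Pauli questions. The middle party $E$ has no input. For $j=1,2$ it makes a Bell measurement on the $j$th qubits of its two links. We call the result the \emph{swapping correlation}. The following is a variant of the theorem of \cite{Renou}.

\begin{lemma}\label{swap}
The swapping correlation is not a limit of real correlations in the chain.
\end{lemma}

\begin{proof}
Given an answer $b$ of $E$, the ends share two Bell states and have a Pauli correlation. Suppose that a sequence of real models approximates the swapping correlation, and let $P_b$ be the projections of $E$. Lemma \ref{paulitest} (1), applied to $P_b\Psi$ after normalization, gives
\[ T_1^AT_1^FP_b\Psi\approx-P_b\Psi,\qquad T_1^A(T_1^F)^*P_b\Psi\approx P_b\Psi . \]
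Sum over $b$ and take the inner product with $\Psi$. Since $A$ and $F$ share no source,
\[ \ip{T_1^A\Psi}{\Psi}\ip{T_1^F\Psi}{\Psi}\to-1,\qquad\ip{T_1^A\Psi}{\Psi}\ip{(T_1^F)^*\Psi}{\Psi}\to1 . \]
This contradicts \eqref{real}.
\end{proof}

\subsection{Two obstructions}

Join two parties by an edge if they cross. A \emph{crossing class} is a connected component of this graph with at least two elements.

\begin{prop}\label{obs1}
If some crossing class is contained in no source, then the conclusion of Theorem \ref{class} (2) holds.
\end{prop}

\begin{proof}
Let $K$ be such a class, and let $\cT$ be a spanning tree of its crossing graph. We build a complex model with source inputs. For each edge $\{u,v\}$ of $\cT$ create the slots $(u,v)$ and $(v,u)$, and let a source containing $u$ and $v$ give them $m\geq2$ singlets. For each path $u,v,w$ in $\cT$ reserve one singlet on each of its two edges. We take $m$ so large that no singlet is reserved twice.

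If exactly one slot $(v,u)$ addressed to $v$ is filled, then $v$ answers the Pauli question in it, using its qubits from $\{u,v\}$. Otherwise, for each path with middle vertex $v$, it makes a Bell measurement on its two reserved qubits. Parties outside $K$ give a fixed answer. By Lemma \ref{fritz} it suffices to show that no sequence of real models with source inputs approximates this correlation. Suppose that one does.

Fill only the slots $(u,v)$ and $(v,u)$. Each of $u,v$ sees just its own question, so Lemma \ref{paulitest} applies. Call the resulting symmetries the \emph{standard} ones for the edge $e=\{u,v\}$. Let $\xi_e$ be the unit vector, defined up to $\approx$, in part (1) of that lemma.

Let $f=\{v,w\}$ be another edge at $v$, and let $j$ and $j'$ index the singlets reserved for the path $u,v,w$. Write $A_k$ and $B_k$ for the standard symmetries of $u$ and $v$ for $\sigma_k^j$ on $e$. Write $C_k$ for the standard symmetry of $w$ for $\sigma_k^{j'}$ on $f$. Put $\{\sigma^j_k\}$ in the slot $(u,v)$ and $\{\sigma_k^{j'}\}$ in the slot $(w,v)$, and leave the rest blank. Party $v$ sees only blank slots, whatever $k$ is. So there are commuting symmetries $Y_1,Y_2,Y_3$ of $v$ with
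\[ Y_1Y_2Y_3\Psi\approx-\Psi,\qquad A_k'C_k'\Psi\approx Y_k\Psi, \]
where $A_k'$ and $C_k'$ are the symmetries used by $u$ and $w$ for these inputs.

These need not be the standard symmetries, since $u$ and $w$ may see each other's slots. However, suppose that we also put $\{\sigma_k^j\}$ in the slot $(v,u)$. Party $u$ sees no change, and this is the only filled slot which $v$ sees. Hence $A_k'\Psi\approx-B_k\Psi\approx A_k\Psi$. Similarly $C_k'\Psi\approx C_k\Psi$. Therefore $A_kC_k\Psi\approx Y_k\Psi$, and so
\[ (A_1A_2A_3)(C_1C_2C_3)\Psi\approx-\Psi . \]
Thus $\xi_f\approx C_1C_2C_3\Psi\approx-(A_1A_2A_3)^*\Psi\approx\xi_e$.

So all the $\xi_e$ agree up to $\approx$ with a single unit vector $\xi$. For each $v\in K$ there is an operator $T$ on $H_v$ with $\xi\approx T\Psi\approx-T^*\Psi$. By \eqref{real} we have $\ip{\xi}{\Psi}\to0$. On the other hand each source $s$ misses some $v\in K$, so $\Pi_s\xi\approx\xi$ by \eqref{local}. Taking the product over $s$ gives $\xi\approx\ip{\xi}{\Psi}\Psi\approx0$, a contradiction.
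\end{proof}

A \emph{wing} of a party $E$ is a set $U$ of sources of one of two kinds. An \emph{outer wing} is $U=N(F)$, where $F$ crosses $E$. An \emph{inner wing} is $U=N(A)\cup N(B)$, where $A$ crosses $B$ and $U\subseteq N(E)$. Note that $E$ sees every input available to the parties $A,B$ of an inner wing.

\begin{prop}\label{obs2}
If some party has two disjoint wings, then the conclusion of Theorem \ref{class} (2) holds.
\end{prop}

\begin{proof}
Let $E$ be the party. We build a complex model with source inputs in which $E$ always acts as the middle party of the swapping correlation, and each wing acts as one end. All other parties give a fixed answer.

In an outer wing, $F$ shares two singlets with $E$, and answers the Pauli question in the slot $(F,E)$.

In an inner wing, $A$ shares two singlets with $E$, and $m$ singlets with $B$. Choose $m\geq2$ large enough that there is a map $z\mapsto x(z)$ from $\{\pm1\}^m$ onto the set of Pauli questions for two qubits. The slots $(A,B)$ and $(B,A)$ may hold Pauli questions, which $A$ and $B$ answer using their $m$ common singlets. The slot $(A,B)$ may instead hold a special symbol $\star$. Then $A$ measures $\sigma_3^1,\dots,\sigma_3^m$ on those singlets, obtaining a uniformly random $z$. It answers the question $x(z)$ on its two qubits shared with $E$, and announces both $z$ and this answer.

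Suppose that a sequence of real models with source inputs approximates this correlation. We construct real models for the chain which contradict Lemma \ref{swap}. By Lemma \ref{fritz} this will finish the proof.

For each of the two wings $U$, write $\Psi_U=\bigotimes_{s\in U}\psi_s\in H\otimes L$. Here $L$ is the share of $E$ in these sources, and $H$ comprises all other shares. The two vectors $\Psi_U$ are the sources of the chain. The ends hold the spaces $H$. The middle holds the spaces $L$, and all sources outside the wings as an ancilla. It makes the measurement which $E$ makes when, in each inner wing, $(A,B)$ holds $\star$ and $(B,A)$ is blank. This is a single measurement, because $E$ does not see the slot of an outer wing. Since the wings are disjoint, the parties defining one wing see no slot of the other. The end corresponding to an outer wing simply uses the measurements of $F$.

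Consider an inner wing. Let $P_z$ be the projection for the event that $A$ announces $z$ on the question $\star$. Put $z_S=\prod_{j\in S}z_j$ and $\hat P_S=\sum_zz_SP_z$. Asking $B$ the question $\{Z_S\}$ shows that
\[ \hat P_S\Psi_U\approx\chi(Z_S)B(Z_S)\Psi_U\approx A(Z_S)\Psi_U . \]
Since $2^mP_z=\sum_Sz_S\hat P_S$, Lemma \ref{paulitest} (2) gives
\[ 2^m\ip{YP_z\Psi_U}{\Psi_U}-\ip{Y\Psi_U}{\Psi_U}\to0, \]
uniformly over contractions $Y$ on $L$. That is, the reduced operators of $2^{m/2}P_z\Psi_U$ and $\Psi_U$ on $L$ differ by $o(1)$ in trace norm. By Lemma \ref{uhl} there are isometries $\Gamma_z:H\to H\oplus H$ with
\[ (\Gamma_z\otimes1)\Psi_U\approx2^{m/2}P_z\Psi_U\oplus0 . \]
On the question $x$, this end chooses a fixed $z$ with $x(z)=x$ and applies $\Gamma_z$. On the first summand it makes the measurement of $A$ for $\star$, and reports the part of the outcome which answers the Pauli question. On the second summand it answers arbitrarily.

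Up to $o(1)$, the correlation of this real model for the chain is that of the given model, conditioned on the chosen value of $z$ in each inner wing. So it tends to the swapping correlation, which is the desired contradiction.
\end{proof}

\noindent{\bf Remark.} The last step turns an output which is hidden from $E$ into a freely chosen input. It is an approximate real form of the steering theorem of \cite{HJW}.

\subsection{Completion of the proof}

The next lemma, together with Propositions \ref{obs1} and \ref{obs2}, proves Theorem \ref{class} (2).

\begin{lemma}
Suppose that every crossing class is contained in a source, and that no party has two disjoint wings. Then some source contains every crossing party.
\end{lemma}

\begin{proof}
We may assume that there is a crossing class. For such a class $K$ put $U_K=\bigcup_{u\in K}N(u)$. Note that $N(u)\neq U_K$ for $u\in K$.

First, if $v\notin K$ and $N(v)\supseteq N(u)$ for some $u\in K$, then $N(v)\supseteq U_K$. Indeed let $u'$ cross $u$. Then $N(v)$ meets $N(u')$, and is not contained in it. Since $v$ does not cross $u'$, we have $N(v)\supseteq N(u')$. Now continue along the edges of $K$.

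\smallskip

\emph{Claim.} If $K\neq K'$ are crossing classes with $U_K\cap U_{K'}\neq\emptyset$ and $|U_K|\leq|U_{K'}|$, then $U_K\subseteq N(v)$ for every $v\in K'$.

\smallskip

Let $v\in K'$ be such that $N(v)$ meets $N(u)$ for some $u\in K$. These two sets are nested. If $N(u)\supseteq N(v)$, then by the first observation $U_{K'}\subseteq N(u)\subsetneq U_K$, which is impossible. So $N(v)\supseteq N(u)$, and hence $N(v)\supseteq U_K$. Any crossing pair in $K$ now defines an inner wing of $v$ contained in $U_K$. If $v'$ crosses $v$, then the outer wing $N(v')$ must meet this inner wing. So the same argument applies to $v'$. Since $K'$ is connected, the Claim follows.

Next we show that the sets $U_K$ and $U_{K'}$ of two classes cannot be disjoint. If they were, it would be enough to find a party $E$ with $N(E)\supseteq U_K\cup U_{K'}$, since $E$ would have two disjoint inner wings. This is clear if some party belongs to every source. Otherwise there are at least two distinct maximal sets among the $N(v)$. If two distinct maximal sets meet then the corresponding parties cross. Since $\cN$ is connected, all parties with $N(v)$ maximal therefore lie in one crossing class $K_0$, and $U_{K_0}=\cS$. This class is neither $K$ nor $K'$. By the Claim, any $E\in K_0$ has the required property.

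Finally choose a class $K$ with $|U_K|$ least, and a source $s$ containing $K$. Then $s\in U_K$. By the last paragraph and the Claim, $s\in N(v)$ for every party $v$ of every other class. So $s$ contains every crossing party.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANDC} J. {\AA}berg, R. Nery, C. Duarte and R. Chaves, \emph{Semidefinite tests for quantum network topologies}, Phys. Rev. Lett. \textbf{125} (2020), 110505.

\bibitem{Batle} J. Batle, T. Bia{\l}ecki, T. Rybotycki, J. Tworzyd{\l}o and A. Bednorz, \emph{Efficient discrimination between real and complex quantum theories}, Quantum \textbf{9} (2025), 1595.

\bibitem{BB} A. Bednorz and J. Batle, \emph{Optimal discrimination between real and complex quantum theories}, Phys. Rev. A \textbf{106} (2022), 042207.

\bibitem{BM} D. P. Blecher and C. B. McClure, \emph{Real noncommutative convexity I}, arXiv preprint, 2025.

\bibitem{CS} A. Chailloux and G. Scarpa, \emph{Parallel repetition of entangled games with exponential decay via the superposed information cost}, Proceedings of ICALP 2014.

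\bibitem{CMV} R. Chen, L. Man\v{c}inska and J. Vol\v{c}i\v{c}, \emph{Beyond real: Investigating the role of complex numbers in self-testing}, arXiv:2512.07160.

\bibitem{DG} F. Del Santo and N. Gisin, \emph{Quantum foundations beyond Bell's theorem: a topical review}, arXiv:2610.37854.

\bibitem{ES} B. Efron and C. Stein, \emph{The jackknife estimate of variance}, Ann. Statist. \textbf{9} (1981), 586--596.

\bibitem{FK} U. Feige and J. Kilian, \emph{Two-prover protocols---low error at affordable rates}, SIAM J. Comput. \textbf{30} (2000), 324--346.

\bibitem{Fritz} T. Fritz, \emph{Beyond Bell's theorem: correlation scenarios}, New J. Phys. \textbf{14} (2012), 103001.

\bibitem{HW} T. Hoffreumon and M. P. Woods, \emph{Quantum theory based on real numbers cannot be experimentally falsified}, arXiv:2603.19208.

\bibitem{HJW} L. P. Hughston, R. Jozsa and W. K. Wootters, \emph{A complete classification of quantum ensembles having a given density matrix}, Phys. Lett. A \textbf{183} (1993), 14--18.

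\bibitem{JPY} R. Jain, A. Pereszl\'enyi and P. Yao, \emph{A parallel repetition theorem for entangled two-player one-round games under product distributions}, Proceedings of the IEEE Conference on Computational Complexity, 2014.

\bibitem{MM} M. McKague and M. Mosca, \emph{Generalized self-testing and the security of the 6-state protocol}, Proceedings of TQC 2010.

\bibitem{MMG} M. McKague, M. Mosca and N. Gisin, \emph{Simulating quantum systems using real Hilbert spaces}, Phys. Rev. Lett. \textbf{102} (2009), 020505.

\bibitem{Mermin} N. D. Mermin, \emph{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. \textbf{65} (1990), 3373--3376.

\bibitem{PV} K. F. P\'al and T. V\'ertesi, \emph{Efficiency of higher-dimensional Hilbert spaces for the violation of Bell inequalities}, Phys. Rev. A \textbf{77} (2008), 042105.

\bibitem{PS} R. T. Powers and E. St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

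\bibitem{Raz} R. Raz, \emph{A parallel repetition theorem}, SIAM J. Comput. \textbf{27} (1998), 763--803.

\bibitem{Renou} M.-O. Renou, D. Trillo, M. Weilenmann, T. P. Le, A. Tavakoli, N. Gisin, A. Ac\'in and M. Navascu\'es, \emph{Quantum theory based on real numbers can be experimentally falsified}, Nature \textbf{600} (2021), 625--629.

\bibitem{RWB} M.-O. Renou, Y. Wang, S. Boreiri, S. Beigi, N. Gisin and N. Brunner, \emph{Limits on correlations in networks for quantum and no-signaling resources}, Phys. Rev. Lett. \textbf{123} (2019), 070403.

\bibitem{STRA} S. Sarkar, D. Trillo, M.-O. Renou and R. Augusiak, \emph{Gap between quantum theory based on real and complex numbers is arbitrarily large}, arXiv preprint, 2025.

\bibitem{Uhl} A. Uhlmann, \emph{The ``transition probability'' in the state space of a $*$-algebra}, Rep. Math. Phys. \textbf{9} (1976), 273--279.

\bibitem{WGS} M. Weilenmann, N. Gisin and P. Sekatski, \emph{Partial independence suffices to rule out real quantum theory experimentally}, arXiv preprint, 2025.

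\bibitem{Ying} Y. Y\={\i}ng et al., \emph{On whether quantum theory needs complex numbers: the foil theories perspective}, arXiv preprint, 2025.

\end{thebibliography}

\end{document}
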